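\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\title{On counting ordinary conics by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conic is \emph{ordinary} for a finite set $S\subset\R^2$ if it passes through exactly five points of $S$ and no other conic passes through those five.
Boys, Valculescu, and De Zeeuw used the structure theorem of Green and Tao to show that $n$ points, not all on a conic and at most $cn$ on any line, have $\Omega_c(n^4)$ ordinary conics.
We give a short proof from first principles, using only a nearest-vertex argument and double counting.
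The same method shows that there are $\Omega(n^2k^2)$ ordinary conics when the richest line has $n-k$ points, and a construction shows that this order is correct.
\end{abstract}

\section{Introduction}

By the Sylvester-Gallai theorem, every finite non-collinear set in the real plane has an \emph{ordinary line}, that is, a line through exactly two of its points.
For a set of $n$ points, Kelly and Moser \cite{KM} showed that there are at least $3n/7$ such lines.
Green and Tao \cite{GT} reached $n/2$ for large $n$, by describing the structure of all sets with few ordinary lines.

The analogue for conics is due to Wiseman and Wilson \cite{WW}.
Call a conic (possibly reducible) \emph{ordinary} for $S$ if it contains exactly five points of $S$ and is the only conic through them.
They showed that a finite set has an ordinary conic unless it lies on a conic, and shorter proofs were given in \cite{BVZ,Polish}.
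Huicochea \cite{H1} showed that such a set has $\Omega(n^2)$ ordinary conics (see also \cite{H2}).
The subject of this paper is the following theorem of Boys, Valculescu, and De Zeeuw \cite{BVZ}, who also showed that its exponent cannot be raised.

\begin{theorem}\label{thm:main}
Fix $c\in(0,1)$.
If $n$ points of $\R^2$ do not all lie on a conic, and no line contains more than $cn$ of them, then they have $\Omega_c(n^4)$ ordinary conics.
\end{theorem}

The proof in \cite{BVZ} depends on the Green-Tao structure theorem, and so does the argument in \cite{H1}.
We give a proof that quotes no result of combinatorial geometry, not even the Sylvester-Gallai theorem.
It gives a smaller numerical constant than \cite{BVZ} for moderate $c$.
On the other hand, a few more lines show that the correct order of the constant, as $c$ tends to $1$, is $(1-c)^2$.

\begin{theorem}\label{thm:sharp}
If $n$ points of $\R^2$ do not all lie on a conic, and the largest number of them on a line is $n-k$, then they have $\Omega(n^2k^2)$ ordinary conics.
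For every $k$ with $5\le k\le n/2$, there is such a set with at most $n^2k^2/4$ ordinary conics.
\end{theorem}

As usual, the $\Omega$-bounds are claimed for large $n$.
By \cite{WW}, they extend to all $n$ after the constants are decreased.

Like \cite{BVZ,Polish,WW}, we fix three points $p,q,r$ and turn the conics through them into a planar configuration.
Our version of this step is the dual of the Cremona transformation used in \cite{Polish}.
The difficulty is that each side of the triangle $pqr$ collapses to a single element of the configuration, which must then be avoided.
Avoiding one element is easy, and for this reason the existence proofs in \cite{BVZ,Polish,WW} work with triangles that have two ordinary sides.
Such triangles can be scarce, so the proof of Theorem \ref{thm:main} in \cite{BVZ} takes arbitrary triangles and uses \cite{GT} to avoid all three elements.

What replaces \cite{GT} here is a dichotomy.
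Call a line \emph{light} if it contains two or three points of the set.
A light side has at most one point besides its two corners, so it does not need to be avoided.
Thus, if many lines are light, there are many triangles with only one side to avoid.
If few lines are light, we avoid one side and ignore the other two, because all but one of the conics lost in this way contain a light line through $q$ or $r$.

The proof of Theorem \ref{thm:main} takes up Sections \ref{sec:points}--\ref{sec:count}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Ordinary points}\label{sec:points}

Let $\cL$ be a finite set of lines in $\R^2$.
A \emph{vertex} is a point on at least two of the lines, and it is \emph{ordinary} if it is on exactly two.
Points at infinity do not count; this is how we will avoid one side of the triangle.

The next lemma is known, with better constants; see Lenchner and Br\"onnimann \cite{LB} and Lenchner \cite{L}.
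Its dual form underlies the work of Elliott \cite{E} and Zhang \cite{Z} on ordinary circles.
We include a proof, which follows the classical method of charging each line to a nearby ordinary vertex (compare \cite{KM,Mo}).

\begin{lemma}\label{lem:vertices}
If the lines of $\cL$ are neither all parallel nor all concurrent, then $\cL$ has at least $|\cL|/10$ ordinary vertices.
\end{lemma}
\begin{proof}
Let $t$ be the number of ordinary vertices.
At most $2t$ lines contain an ordinary vertex, so it suffices to show that at most $8t$ lines contain none.

Let $L$ be a line of the latter kind, drawn horizontally.
It contains a vertex $w$, and two further lines pass through $w$.
Some line misses $w$ and crosses one of those two, so there are vertices off $L$.
Among those nearest to $L$, let $v$ be a leftmost one.
We claim that $v$ is ordinary.
If it is not, one of the following holds.
\begin{itemize}
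\item Three lines through $v$ meet $L$, in $w_1,w_2,w_3$ from left to right.
Since $w_2$ is not ordinary, a third line passes through it.
This line crosses the open segment $vw_1$ or the open segment $vw_3$, at a vertex nearer to $L$ than $v$.
\item One line through $v$ is horizontal, and two others meet $L$, in $w_2,w_3$ from left to right.
A third line through $w_2$ either meets the horizontal line to the left of $v$, or crosses the open segment $vw_3$.
\end{itemize}
Both contradict the choice of $v$, which proves the claim.

Charge $L$ to $v$.
Each of the two lines through $v$ is either parallel to $L$, or meets $L$ in one of the (at most two) vertices next to $v$ on that line.
These data determine $L$, and the two lines are not both parallel to $L$.
So at most $3\cdot3-1=8$ lines are charged to each ordinary vertex.
\end{proof}

\section{Conics through three points}\label{sec:conics}

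We work in the real projective plane, where a conic is given by a nonzero quadratic form up to scaling.
This does not change the problem in $\R^2$: a form of affine degree less than two vanishes there only on a collinear set, so it neither contains our point set nor gives an ordinary conic.
We use two textbook facts.
A conic that contains three points of a line contains the line, and five points with no four collinear lie on exactly one conic.

From now on, $S$ is a set of $n$ points that is not contained in a conic, and $n-k$ is the largest number of its points on a line.
Two lines form a conic, so $S\backslash\ell$ is non-collinear for every line $\ell$.
We write $\overline{pq}$ for the line through $p$ and $q$.

An ordered pair $(q,r)$ of distinct points of $S$ is \emph{degenerate} if some conic contains $q$, $r$, and all of $S\backslash\overline{qr}$.
We will discard these pairs, so we first check that they are rare.

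\begin{lemma}\label{lem:degenerate}
If $k\ge4$, then there are at most $12n$ degenerate pairs.
\end{lemma}
\begin{proof}
Quadratic forms make up a $6$-dimensional space, so we can fix a set $T$ of six points of $S$ that is not contained in a conic.
Let $(q,r)$ be degenerate, with conic $C$ and line $\ell=\overline{qr}$.
Then $C$ misses a point of $T$, and this point must lie on $\ell$.
In particular $\ell\not\subset C$, so $C\cap\ell=\{q,r\}$.

Now fix a line $\ell$ with $j\ge2$ points of $S$, and fix four points of $S\backslash\ell$ that are not all collinear.
At most one line contains three of the four.
So for all but at most one $q\in\ell$, these points and $q$ determine $C$, and hence $r$.
It follows that $\ell$ carries at most $2(j-1)$ degenerate pairs.
Over the lines through a given point of $T$, the numbers $j-1$ add up to $n-1$, so the total is at most $12(n-1)$.
\end{proof}

An ordered triple $(p,q,r)$ from $S$ is \emph{admissible} if it is non-collinear and $(q,r)$ is not degenerate.
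For a non-collinear triple, let $N(p,q,r)$ be the number of ordinary conics through $p,q,r$, and let $m(p,q,r)$ be the number of points of $S$ outside $\overline{pq}\cup\overline{pr}\cup\overline{qr}$.
Recall that a line is light if it has two or three points of $S$.
Let $d(p)$ be the number of $s\in S\backslash\{p\}$ for which $\overline{ps}$ is light.

\begin{lemma}\label{lem:triple}
Let $(p,q,r)$ be admissible.
\begin{enumerate}
\item[$(a)$] If $\overline{pq}$ and $\overline{pr}$ are light, then $N(p,q,r)\ge (k-1)/10$.
\item[$(b)$] In any case, $N(p,q,r)\ge m(p,q,r)/10-d(q)-d(r)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates in which $p$ is the origin, and $q$ and $r$ are the points at infinity of the $x$-axis and the $y$-axis.
The conics through $p,q,r$ are then given by $\lambda xy=ax+by$.
Let $C_{a,b}$ be the one with $\lambda=1$; it meets $\overline{qr}$ only in $q$ and $r$.
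Let $S'$ consist of the points of $S\backslash\overline{qr}$ other than $p$, so $|S'|\ge k-1$.
To each $s=(x,y)\in S'$ we associate the line
\[L_s=\{(a,b)\in\R^2: ax+by=xy\}=\{(a,b)\in\R^2: s\in C_{a,b}\},\]
and we let $\cL$ be the set of these lines.

If $s$ lies on $\overline{pq}$ or $\overline{pr}$, then $L_s$ is the axis $a=0$ or the axis $b=0$, respectively.
Otherwise $L_s$ has equation $a/y+b/x=1$, so it is not an axis and it determines $s$.
The lines of $\cL$ are not all parallel, since $L_s$ has normal vector $s$ and $S\backslash\overline{qr}$ is not collinear.
They are not all concurrent, since $(q,r)$ is not degenerate.
By Lemma \ref{lem:vertices}, there are at least $|\cL|/10$ ordinary vertices.

Consider an ordinary vertex $(a,b)$ whose two lines each come from only one point of $S'$, say $s$ and $t$.
Then $C_{a,b}\cap S=\{p,q,r,s,t\}$.
Since $L_s$ and $L_t$ cross, the vectors $s$ and $t$ are linearly independent, so the equations $\lambda xy=ax+by$ at $s$ and $t$ determine $(\lambda,a,b)$ up to scaling.
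Hence $C_{a,b}$ is an ordinary conic.

Under the hypothesis of $(a)$, each of $\overline{pq}$ and $\overline{pr}$ has at most one point of $S'$.
Then $s\mapsto L_s$ is injective, so $|\cL|\ge k-1$ and every ordinary vertex gives an ordinary conic.

For $(b)$, we have $|\cL|\ge m(p,q,r)$, and an ordinary vertex can fail to give an ordinary conic only if one of its two lines is an axis.
Suppose that its lines are the axis $a=0$ and $L_s$, where $s=(x,y)$ has $xy\neq0$.
Then the vertex is $(0,x)$.
Any other point $(x,y')\in S$ with $y'\ne0$ would give a third line through this vertex.
So the vertical line $\overline{rs}$ contains no points of $S$ besides $r$, $s$, and possibly $(x,0)$, which means that it is light.
As $s$ determines the vertex, there are at most $d(r)$ vertices of this kind.
By symmetry, there are at most $d(q)$ for the axis $b=0$.
The only remaining possibility is the origin, where the two axes meet.
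\end{proof}

\section{Counting ordinary conics}\label{sec:count}

Let $\Sigma$ be the sum of $N(p,q,r)$ over all admissible triples.
An ordinary conic contributes at most $5\cdot4\cdot3=60$ to this sum, so there are at least $\Sigma/60$ ordinary conics.
We now prove the main theorem in an explicit form; the constants in the $O$-terms are absolute.

\begin{mainagain}
Fix $c\in(0,1)$.
If $n$ points of $\R^2$ do not all lie on a conic, and no line contains more than $cn$ of them, then the number of their ordinary conics is at least
\[\frac{(1-c)^5}{1500000}\,n^4-O(n^3).\]
\end{mainagain}
\begin{proof}
Set $\kappa=1-c$, so that $k\ge\kappa n$.
We may assume that $\kappa n\ge4$, since otherwise the bound is trivial.
By Lemma \ref{lem:degenerate}, at most $12n^2$ non-collinear ordered triples fail to be admissible.
Let $D=\sum_{p\in S}d(p)$ be the number of ordered pairs that span a light line, and set $\delta=\kappa^2/50$.

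\bigskip

\noindent{\bf Case 1:} $D\ge\delta n^2$.\\
We count non-collinear triples $(p,q,r)$ with $\overline{pq}$ and $\overline{pr}$ light.
Given $p$, there are $d(p)$ choices for $q$, and then at least $d(p)-2$ for $r$.
By the Cauchy-Schwarz inequality, this gives at least $D^2/n-2D\ge\delta^2n^3-2n^2$ triples.
Applying Lemma \ref{lem:triple}$(a)$ to the admissible ones, we get
\[\Sigma\ge\left(\delta^2n^3-14n^2\right)\frac{k-1}{10}\ge\frac{\kappa^5}{25000}\,n^4-O(n^3).\]

\bigskip

\noindent{\bf Case 2:} $D<\delta n^2$.\\
Let $Q$ be the sum of $m(p,q,r)$ over all non-collinear ordered triples.
This is the number of ordered quadruples $(p,q,r,s)$ from $S$ with no three points collinear.
For a line $\ell$ with $j\ge4$ points of $S$, we can choose distinct $p,s\notin\ell$ in at least $k(k-1)$ ways.
We can then choose distinct $q,r\in\ell\backslash\overline{ps}$ in at least $(j-1)(j-2)\ge j(j-1)/2$ ways.
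Over all such lines, the numbers $j(j-1)$ add up to $n(n-1)-D$, so
\[Q\ge\frac12k(k-1)\big(n(n-1)-D\big)\ge\frac{49}{100}\,\kappa^2n^4-O(n^3).\]
The triples that are not admissible contribute at most $12n^3$ to $Q$.
Summing Lemma \ref{lem:triple}$(b)$ over the admissible ones, we get
\[\Sigma\ge\frac{Q-12n^3}{10}-2n^2D-n^3\ge\left(\frac{49}{1000}-\frac{40}{1000}\right)\kappa^2n^4-O(n^3).\]

\bigskip

In both cases $\Sigma\ge\kappa^5n^4/25000-O(n^3)$, and dividing by $60$ finishes the proof.
\end{proof}

\begin{remark}
By a theorem of Beck \cite{B}, the set in Theorem \ref{thm:main} spans $\Omega_c(n^2)$ lines, and by Melchior's inequality \cite{Me}, at least half of them are light.
A reader who is willing to quote these results has $D=\Omega_c(n^2)$, and can skip both Case 2 and Lemma \ref{lem:triple}$(b)$.
\end{remark}

\section{Sets with many points on a line}\label{sec:sharp}

We finish with the dependence on the number of collinear points.
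This section is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $k\ge n/3$, the lower bound is Theorem \ref{thm:main} with $c=2/3$.
So let $k<n/3$, and let $\ell$ be a line with $n-k$ points of $S$.
Since $S\backslash\ell$ is not collinear, we have $k\ge3$.

If $k=3$, then the three points off $\ell$ and any two points of $S\cap\ell$ lie on a unique conic.
This conic does not contain $\ell$, since otherwise it would contain $S$, so it is ordinary.
Thus there are at least $\binom{n-3}{2}$ ordinary conics.

If $k\ge4$, take any of the $k$ points $p\in S\backslash\ell$.
The line $\overline{pq}$ is ordinary for at least $(n-k)-(k-1)>n/3$ points $q\in S\cap\ell$.
By Lemma \ref{lem:degenerate}, these points form at least $n^2/9-13n$ ordered pairs $(q,r)$ that are not degenerate.
Lemma \ref{lem:triple}$(a)$ then gives
\[\Sigma\ge k\left(\frac{n^2}{9}-13n\right)\frac{k-1}{10}=\Omega(n^2k^2).\]

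For the construction, let $5\le k\le n/2$.
Place $n-k$ points on a line, $k-1$ points on a parallel line, and one point $u$ on neither.
This set is not contained in a conic, and its richest line has $n-k$ points.
A conic with three points on one of the two lines contains that line, and hence four collinear points of the set, so it is not ordinary.
Therefore every ordinary conic is determined by $u$ and two points from each line, and there are at most $\binom{n-k}{2}\binom{k-1}{2}\le n^2k^2/4$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
J. Beck,
\emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry},
Combinatorica {\bf 3} (1983), 281--297.

\bibitem{BVZ}
T. Boys, C. Valculescu, and F. de Zeeuw,
\emph{On the number of ordinary conics},
SIAM J. Discrete Math. {\bf 30} (2016), 1644--1659; arXiv:1511.03588.

\bibitem{Polish}
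A. Czapli\'nski, M. Dumnicki, \L. Farnik, J. Gwo\'zdziewicz, M. Lampa-Baczy\'nska, G. Malara, T. Szemberg, J. Szpond, and H. Tutaj-Gasi\'nska,
\emph{On the Sylvester-Gallai theorem for conics},
Rend. Sem. Mat. Univ. Padova {\bf 136} (2016), 191--203.

\bibitem{E}
P. D. T. A. Elliott,
\emph{On the number of circles determined by $n$ points},
Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 181--188.

\bibitem{GT}
B. Green and T. Tao,
\emph{On sets defining few ordinary lines},
Discrete Comput. Geom. {\bf 50} (2013), 409--468.

\bibitem{H1}
M. Huicochea,
\emph{On the minimum number of high degree curves containing few points},
arXiv:2101.01591, 2021.

\bibitem{H2}
M. Huicochea,
\emph{On the minimum number of ordinary conics},
Bol. Soc. Mat. Mex. (as cited in \cite{H1}).

\bibitem{KM}
L. M. Kelly and W. O. J. Moser,
\emph{On the number of ordinary lines determined by $n$ points},
Canad. J. Math. {\bf 10} (1958), 210--219.

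\bibitem{L}
J. Lenchner,
\emph{An improved bound for the affine Sylvester problem},
CCCG 2007; IBM Research Report RC24283.

\bibitem{LB}
J. Lenchner and H. Br\"onnimann,
\emph{On the number of Euclidean ordinary points for lines in the plane},
IBM Research Report RC23817, 2005.

\bibitem{Me}
E. Melchior,
\emph{\"Uber Vielseite der projektiven Ebene},
Deutsche Math. {\bf 5} (1941), 461--475.

\bibitem{Mo}
T. Motzkin,
\emph{The lines and planes connecting the points of a finite set},
Trans. Amer. Math. Soc. {\bf 70} (1951), 451--464.

\bibitem{WW}
J. A. Wiseman and P. R. Wilson,
\emph{A Sylvester theorem for conic sections},
Discrete Comput. Geom. {\bf 3} (1988), 295--305.

\bibitem{Z}
R. Zhang,
\emph{On the number of ordinary circles determined by $n$ points},
Discrete Comput. Geom. {\bf 46} (2011), 205--211.

\end{thebibliography}

\end{document}
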